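\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{|\mathcal{M}(n)|}
\newcommand{\Oh}{\mathcal{O}}

\title{\bf A Short Proof for the Minimum Number of Monochromatic Generalized Schur Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For a fixed integer $a\geq 2$, the least number of monochromatic triples $(x,y,x+ay)$ in a 2-coloring of $[1,n]$ is $\frac{n^2}{2a(a^2+2a+3)}+\Oh(n)$, by a theorem of Thanatipanonda and Wong (2017). We give a short, self-contained proof that covers every $a\geq 2$ at once, with no case analysis and no computer. The lower bound comes from counting each color in a centered subinterval of $[1,n]$ and then completing a square.
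\end{abstract}

\section{Introduction}

Schur \cite{schur} showed that a coloring of $[1,n]$ with a fixed number of colors contains a monochromatic solution to $x+y=z$ once $n$ is large. For two colors, Graham asked how few such solutions there can be \cite{graham}, a question that Goodman \cite{goodman} had answered for triangles in complete graphs. Robertson and Zeilberger \cite{zeilberger} and Schoen \cite{schoen} found the minimum to be $\frac{n^2}{22}+\Oh(n)$, counting solutions with $x\leq y$. Datskovsky \cite{datskovsky} later gave another proof.

For the equation $x+ay=z$ with $a\geq2$, Thanatipanonda \cite{aek} and Butler, Costello, and Graham \cite{butler} found a coloring in three blocks with $\frac{n^2}{2a(a^2+2a+3)}+\Oh(n)$ monochromatic solutions and conjectured that it is optimal. The matching lower bound is due to Thanatipanonda and Wong \cite{tw}, whose proof is the only earlier one we know. They extend Datskovsky's method and arrive at an optimization problem with three cases, each divided into subcases. For $a=2$ they solve it with Maple, and for general $a$ they give an outline with the details of the extremal subcase. Koutschan and Wong \cite{kw} then derived exact formulas for $a=2,3,4$, assuming that some optimal coloring has three blocks.

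Here we give a proof that can be checked by hand. Besides the coloring, we keep three ideas from this earlier work: reducing triples to pairs, which goes back to Goodman; convexity over the residue classes modulo $a$, as in \cite[Lemma 3]{aek}; and Datskovsky's pairing of a number with its mirror image, which \cite{tw} applies to $y\in[1,n/a]$. Two new steps replace the case analysis. First, the contributions of $y$ and its mirror image are, up to a common shift, the numbers of red and of blue integers in a single interval (Lemma~\ref{mirror}). Second, a Lagrange multiplier lets us add these contributions without knowing where the blue values of $y$ lie (Proposition~\ref{bound}). No result from the literature is assumed.

\section{The Number of Monochromatic Triples $(x,y,x+ay)$}

Fix an integer $a\geq 2$ and color the integers of $[1,n]$ red ($R$) and blue ($B$). A \emph{triple} is a solution $(x,y,z)$ to $x+ay=z$, and $\M$ is the number of monochromatic triples in $[1,n]$. We write $t_+=\max(t,0)$. Implied constants depend only on $a$.

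\begin{definition}
For real $L\geq 0$, let $T(L)=\sum_{y=1}^{\infty}(L-ay)_+$.
\end{definition}

\noindent When $L$ is an integer, $T(L)$ counts the triples in $[1,L]$, or equivalently the pairs $x<z$ in $[1,L]$ with $x\equiv z \pmod a$. For every $L\geq0$, comparing the sum with an integral gives
\begin{equation}\label{eq:T}
\frac{L^2}{2a}-L\leq T(L)\leq \frac{L^2}{2a}.
\end{equation}

We begin with colorings in three blocks, where exponents denote block lengths.

\begin{lemma}\label{blocks}
Let $s,p,q\geq 0$ be integers with $(a+1)s+p+q=n$ and $q\leq n/2$. Then the coloring $\left[R^{s},B^{as+p},R^{q}\right]$ satisfies
\[\M\leq T(s)+T(p)+T(q).\]
\end{lemma}

\begin{proof}
Every triple has $y<n/2$, so a red triple has $y\leq s$. If also $x\leq s$, then $z\leq(a+1)s$, so $z$ is not in the last block. Hence $x$ and $z$ always lie in the same red block, and there are at most $T(s)+T(q)$ red triples. If $(x,y,z)$ is blue, then $(x-s,\,y-s,\,z-(a+1)s)$ is a triple in $[1,p]$, so there are at most $T(p)$ blue triples.
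\end{proof}

For an arbitrary coloring, we count the triples one value of $y$ at a time.

\begin{definition}
Let $r$ be the number of red integers in $[1,n]$. For an integer $0\leq j\leq n$, let
\[d(j)=\#\{\text{blue integers in }[1,j]\}-\#\{\text{red integers in }(n-j,n]\}.\]
Finally, let $J=\{n-ay : 1\leq y<n/a,\ y \text{ is blue}\}$.
\end{definition}

\begin{lemma}\label{count}
$\displaystyle \M\geq T(r)+\sum_{j\in J}d(j).$
\end{lemma}

\begin{proof}
Fix $1\leq y<n/a$ and put $j=n-ay$. As $x$ runs through $[1,j]$, the number $z=x+ay$ runs through $(n-j,n]$. Let $N_{CC'}(y)$ count these pairs $(x,z)$ with colors $(C,C')$. Then
\[d(j)=\bigl(N_{BB}(y)+N_{BR}(y)\bigr)-\bigl(N_{RR}(y)+N_{BR}(y)\bigr)=N_{BB}(y)-N_{RR}(y).\]
So the number of monochromatic triples with this $y$ is $N_{RR}(y)$ if $y$ is red, and $N_{RR}(y)+d(j)$ if $y$ is blue.

It remains to show that $\sum_y N_{RR}(y)\geq T(r)$. This sum counts the red pairs $x<z$ with $x\equiv z\pmod a$, so it equals $\sum_{i=1}^a\binom{c_i}{2}$, where $c_i$ is the number of red integers congruent to $i$. Given $\sum_i c_i=r$, convexity shows that it is least when the $c_i$ differ by at most one. That happens when the red set is $[1,r]$, where the sum is $T(r)$.
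\end{proof}

\section{The Minimum for $x+ay=z$, \ $a\geq 2$}

In Lemma~\ref{mirror} and Proposition~\ref{bound} we assume that $2a$ divides $n$. Exchanging the colors if necessary, we also assume that $r\leq n/2$.

\begin{definition}
Let $r_1$ and $r_2$ be the numbers of red integers in $\left[1,\frac n2\right]$ and $\left(\frac n2,n\right]$ respectively, so that $r=r_1+r_2$.
\end{definition}

\begin{lemma}\label{mirror}
For every integer $0\leq k\leq n/2$, we have $d(k)+d(n-k)=n-2r$ and
\[\min\bigl(d(k),\,d(n-k)\bigr)\geq k-r+(r_1-k)_++(r_2-k)_+.\]
\end{lemma}

\begin{proof}
Suppose the middle interval $(k,n-k]$ contains $m_R$ red and $m_B$ blue integers, so that $m_R+m_B=n-2k$. By definition, $d(j)$ equals $j$ minus the number of red integers in $[1,j]$ minus the number of red integers in $(n-j,n]$. For $j=k$, these two intervals partition the complement of the middle. For $j=n-k$, they cover the middle twice and the rest once. Thus
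\[d(k)=k-r+m_R,\qquad d(n-k)=n-k-r-m_R=k-r+m_B,\]
and adding gives the first claim.

The two halves of $[1,n]$ contain $r_1$ and $r_2$ red integers. Since $r\leq n/2$, they contain $\frac n2-r_1\geq r_2$ and $\frac n2-r_2\geq r_1$ blue integers. The middle is obtained by deleting $k$ integers from each half, so both $m_R$ and $m_B$ are at least $(r_1-k)_++(r_2-k)_+$.
\end{proof}

Summing over $k$ gives a bound that depends on the coloring only through $r_1$ and $r_2$.

\begin{proposition}\label{bound}
For every real $\lambda$ with $0\leq 2\lambda\leq n-2r$,
\[\M\geq T(r_1)+T(r_2)+T(r)-T(r+\lambda)+\lambda\left(\frac na-1-r_1\right).\]
\end{proposition}

\begin{proof}
For $k\geq 0$, put
\[\varphi(k)=(r+\lambda-k)_+-(r_1-k)_+-(r_2-k)_+.\]
The two subtracted terms add up to one of $0$, $r_1-k$, $r_2-k$, $r-2k$, so $\varphi(k)\geq0$. For an integer $k\leq n/2$, Lemma~\ref{mirror} shows that each of $\lambda-d(k)$ and $\lambda-d(n-k)$ is at most $\varphi(k)$, and that their sum is $2\lambda-(n-2r)\leq 0$. Therefore, whichever of $k$ and $n-k$ belong to $J$,
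\[\sum_{j\in J\cap\{k,\,n-k\}}\bigl(\lambda-d(j)\bigr)\leq\varphi(k).\]
The sets $\{k,n-k\}$ with $k=a,2a,\dots,n/2$ are disjoint and cover $J$. Hence
\[\lambda|J|-\sum_{j\in J}d(j)\leq\sum_{i=1}^{\infty}\varphi(ai)=T(r+\lambda)-T(r_1)-T(r_2).\]
Since $n/a\leq n/2$, at most $r_1$ of the integers $1\leq y<n/a$ are red, so $|J|\geq\frac na-1-r_1$. Now apply Lemma~\ref{count}.
\end{proof}

We can now prove the main result.

\begin{theorem}[Thanatipanonda and Wong \cite{tw}]\label{main}
Let $a\geq2$ be a fixed integer. The least number of monochromatic solutions to $x+ay=z$ in a 2-coloring of $[1,n]$ is
\[\frac{n^2}{2a(a^2+2a+3)}+\Oh(n).\]
\end{theorem}

\begin{proof}
Put $K=a^2+2a+3=(a+1)^2+2$. The minimum is nondecreasing in $n$, because a coloring can be restricted to a shorter interval. Rounding $n$ up or down to a multiple of $2aK$ changes $n^2$ by $\Oh(n)$, so we may assume that $2aK$ divides $n$.

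For the upper bound, take $s=(a+1)n/K$ and $p=q=n/K$ in Lemma~\ref{blocks}. This is the coloring of \cite{butler,aek}, and by \eqref{eq:T} it satisfies
\[\M\leq\frac{s^2+p^2+q^2}{2a}=\frac{n^2}{2aK}.\]

For the lower bound, take any coloring with $r\leq n/2$ and set
\[\lambda=\frac{n-2r}{a^2-1},\qquad u=r_1-(a+1)\lambda,\qquad v=r_2-\lambda.\]
Then $2(u+v)=2r-(2a+4)\lambda=n-K\lambda$. Since $a^2-1\geq2$, Proposition~\ref{bound} applies to this $\lambda$. Using \eqref{eq:T}, completing the squares, and then using $(u+v)^2\leq 2(u^2+v^2)$, we get
\begin{align}
2a\M&\geq r_1^2+r_2^2-2\lambda(r_1+r_2)-\lambda^2+2\lambda(n-ar_1)-\Oh(n)\notag\\
&=u^2+v^2+2\lambda n-K\lambda^2-\Oh(n)\notag\\
&=u^2+v^2+\frac{n^2-4(u+v)^2}{K}-\Oh(n)\notag\\
&\geq\frac{n^2}{K}+\left(1-\frac 8K\right)(u^2+v^2)-\Oh(n).\label{eq:square}
\end{align}
As $K\geq 11$, this gives $\M\geq\frac{n^2}{2aK}-\Oh(n)$.
\end{proof}

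\noindent\textit{Remark.} The parameter $\lambda$ is a Lagrange multiplier for the constraint on $|J|$. For the optimal coloring, which has $r=(a+2)n/K$, the right value is $\lambda=n/K$. We chose the constant multiple of $n-2r$ that takes this value there. The condition $2\lambda\leq n-2r$ then holds for all $r\leq n/2$, which is why no cases arise.

\medskip

Proposition~\ref{bound} has no error term, so it also yields an exact result. This result is not needed for Theorem~\ref{main}.

\begin{corollary}\label{exact}
If $n$ is a sufficiently large multiple of $2a$, then the minimum of $\M$ over all 2-colorings equals the minimum of $T(s)+T(p)+T(q)$ over the integers $s,p,q$ allowed in Lemma~\ref{blocks}. In particular, some optimal coloring has three blocks.
\end{corollary}

\begin{proof}
Take an optimal coloring with $r\leq n/2$, and put $s=r_1$, $q=r_2$ and $p=n-(a+1)s-q$. The only divisibility used in \eqref{eq:square} is $2a\mid n$, so \eqref{eq:square} and Theorem~\ref{main} give $u,v=\Oh(\sqrt n)$. It follows that $\lambda$ and $p$ both equal $n/K+\Oh(\sqrt n)$. Since $n-2r\geq3\lambda$, we have $0\leq 2p\leq n-2r$ for large $n$, and Proposition~\ref{bound} applies with $p$ in place of $\lambda$.

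Let $h=n/a-s$, so that $r+p=ah$. Substituting $i=h-y$ in the definition of $T$, and using $p\leq ah$ in the last step, we find
\[T(r+p)-T(r)=\sum_{i=1}^{h-1}\bigl(ai-(ai-p)_+\bigr)=\sum_{i=1}^{h-1}\bigl(p-(p-ai)_+\bigr)=p(h-1)-T(p).\]
The proposition therefore reads $\M\geq T(s)+T(p)+T(q)$. Lemma~\ref{blocks} gives the opposite inequality between the two minima.
\end{proof}

\section{Conjectures}

Corollary~\ref{exact} confirms the three-block assumption of Koutschan and Wong \cite{kw} for integers $a\geq2$ and large multiples $n$ of $2a$. In line with that assumption, we conjecture the following two extensions, which we have not proved.

\begin{enumerate}
\item For each integer $a\geq2$, Corollary~\ref{exact} holds for all sufficiently large $n$, with no divisibility condition.
\item For each integer $a\geq 2$ and every $n$, some optimal coloring has at most three blocks.
\end{enumerate}

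\end{document}
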